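\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Von Neumann's inequality on convex sets]{Commuting matrices satisfy a von Neumann inequality on every convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the convex hull of the joint numerical range of commuting
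  $n \times n$ matrices is a complete spectral set up to a constant that depends only on $n$.
  The proof adapts the Schur algorithm behind Hartz's column-row theorem to domains without automorphisms.
  It follows that the von Neumann inequality of Hartz, Richter and Shalit for row contractive matrices
  extends to every operator ball, where previously only sufficient conditions were known.
  For row contractions, we show that the best constant grows faster than every power of $n$
  and slower than every exponential.
  We also show that diagonalizable tuples do not suffice for testing such inequalities in a fixed size,
  which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}

Let $T = (T_1,\ldots,T_d)$ be a tuple of commuting operators on a finite dimensional Hilbert space $\cH$.
Its joint numerical range is
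\[
  W(T) = \big\{ (\langle T_1 x,x \rangle, \ldots, \langle T_d x,x \rangle) : x \in \cH, \ \|x\| = 1 \big\} \subset \bC^d.
\]
We write $\Omega(T)$ for the convex hull of $W(T)$, and $\|p\|_X$ for the supremum norm of a function $p$ on a set $X$.
The norm of an operator is at most twice its numerical radius, so
$\|\ell(T)\| \le 2 \|\ell\|_{\Omega(T)}$ for every affine function $\ell$.
We are concerned with the corresponding estimate for arbitrary polynomials.

For one operator, such an estimate was found by B.~and F.~Delyon \cite{DD99}, and Crouzeix \cite{Crouzeix07}
proved that it holds with an absolute constant; see also \cite{CP17}.
For $d \ge 2$, there is no absolute constant.
Indeed, if $T$ is a \emph{row contraction}, meaning that $\sum_i T_i T_i^* \le I$, then $\Omega(T)$
lies in the closure of the Euclidean unit ball $\bB_d$, and Drury \cite{Drury78} showed that
$\|p(T)\|/\|p\|_{\bB_d}$ can be arbitrarily large for such tuples.

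Salomon, Shalit and Shamovich \cite[Question 9.15]{SSS18} asked if von Neumann's inequality on the ball
holds up to a constant once the size of the matrices is fixed.
Hartz, Richter and Shalit \cite{HRS22} proved that it does, with a constant independent of the number of variables;
see also \cite{Piekarz23} for $3 \times 3$ matrices.
Their argument is a variant of the Schur algorithm with which Hartz \cite{Hartz23} established the column-row property of complete Pick spaces.
It uses the transitive automorphism group of the ball and the solution of Gleason's problem in $H^\infty(\bB_d)$.
On the polydisc, there is a bound of order $(\log(n+1))^d$ for $d$ commuting $n \times n$ contractions, due to Daher and based on work of Bourgain \cite{Bourgain86};
see \cite[Corollary 4.21]{Pisier01}.
Recently, Kiri \cite{Kiri26} took up the problem for the unit ball of an arbitrary finite dimensional operator space
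and gave sufficient conditions on the ball for an inequality of this type.

The following constant governs all of these problems at once.

\begin{defn}
  Let $K(d,n) \in [1,\infty]$ be the smallest constant such that
  \[
    \|P(T)\| \le K(d,n) \|P\|_{\Omega(T)}
  \]
  for every commuting $d$-tuple $T$ on a Hilbert space of dimension at most $n$ and every matrix valued polynomial $P$.
\end{defn}

To our knowledge, it was not known whether $K(d,n)$ is always finite, even for $d=2$.
Our main result settles this.

\begin{thm}
  \label{thm:main}
  For all $d,n \ge 1$,
  \[
    K(d,n) \le (2n)^{10 \min(d,n)}.
  \]
\end{thm}

In particular, the constant can be chosen to depend only on $n$.
For fixed $d \ge 2$, the bound is polynomial in $n$. Some power of $n$ is necessary,
since $K(2,n) \ge n^{1/8}$ for large $n$ by \cite[Section 4]{HRS22}.
We have not tried to optimize numerical constants.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, which begins with an outline of the argument.

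\subsection{Applications}

First, the finite dimensional von Neumann inequality holds on operator balls without any hypothesis on the ball.

\begin{cor}
  Let $Q_1,\ldots,Q_d$ be bounded operators on a Hilbert space and let
  $X = \{z \in \bC^d : \| \sum_i z_i Q_i \| \le 1 \}$.
  If $T$ is a tuple of commuting $n \times n$ matrices with $\|\sum_i T_i \otimes Q_i\| \le 1$, then
  \[
    \|P(T)\| \le (2n)^{10 \min(d,n)} \|P\|_X
  \]
  for every matrix valued polynomial $P$.
\end{cor}

Indeed, for a unit vector $x$, the operator $\sum_i \langle T_i x,x\rangle Q_i$ is a compression of $\sum_i T_i \otimes Q_i$, so $\Omega(T) \subset X$.

Next, a unital completely bounded homomorphism $\theta$ of an operator algebra is similar to a completely contractive one,
by a similarity of condition number $\|\theta\|_{\mathrm{cb}}$, and a unital completely contractive homomorphism
dilates to a $*$-representation of any containing $C^*$-algebra.
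These are theorems of Paulsen and Arveson; see \cite[Chapters 7 and 9]{Paulsen02}.
Applied to the polynomials in $C(\Omega(T))$, they give the following form of Theorem \ref{thm:main}.

\begin{cor}
  Let $T$ be a $d$-tuple of commuting $n \times n$ matrices. There exist an invertible matrix $S$ with
  $\|S\| \|S^{-1}\| \le (2n)^{10 \min(d,n)}$ and a commuting normal tuple $N$ on a Hilbert space containing $\bC^n$,
  with spectrum in $\Omega(T)$, such that $p(S^{-1} T S)$ is the compression of $p(N)$ to $\bC^n$ for every polynomial $p$. \qed
\end{cor}

Our last application concerns the constant of Hartz, Richter and Shalit.
Let $C_n$ be the smallest number such that $\|p(T)\| \le C_n \|p\|_{\bB_d}$ for all $d$, all commuting row contractions
$T$ of $d$ operators on a space of dimension at most $n$, and all scalar polynomials $p$.
The upper bound for $C_n$ in \cite{HRS22} is larger than $n^{n-1}$, the lower bound given there is $n^{1/8}$,
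and the authors point out the size of this gap.
We show that the true growth is neither polynomial nor exponential.

\begin{thm}
  \label{thm:ball}
  For all $n \ge 1$, we have $C_n \le (2n)^{25 \sqrt{n}}$.
  Moreover, $C_n \ge k^{k/2}$ whenever $n \ge 4^k$, so there exists $c > 0$ such that $C_n \ge n^{c \log \log n}$ for large $n$.
\end{thm}

This does not determine the order of $\log C_n$, which we leave open.
The upper bound is proved in Section \ref{sec:row} and the lower bound in Section \ref{sec:examples}.
There we also answer a question from \cite[Section 3]{HRS22} by showing that the norm of a polynomial on
$n \times n$ row contractions can exceed its $n$-point multiplier norm on the Drury--Arveson space.

\section{Preliminaries}

\subsection{Joint eigenvalues}

Throughout, $T$ is a commuting tuple on a finite dimensional Hilbert space $\cH$.
There is an orthonormal basis in which all $T_i$ are upper triangular.
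The diagonal entries form points $a_1,\ldots,a_N \in \bC^d$, where $N = \dim \cH$, which are the joint eigenvalues
listed with multiplicity. They make up the joint spectrum $\sigma(T)$, and $\sigma(T) \subset W(T)$.

The space $\cH$ is the direct sum, in general not orthogonal, of the joint generalized eigenspaces $\cH(w)$, $w \in \sigma(T)$.
If $f$ is holomorphic near $\sigma(T)$, then $f(T)$ is defined on $\cH(w)$ by the terminating Taylor series
$\sum_\alpha \partial^\alpha f(w) (T-w)^\alpha/\alpha!$.
This calculus respects products, compositions, similarities and restrictions to invariant subspaces,
and $\sigma(f(T)) = f(\sigma(T))$.

\begin{lem}
  \label{lem:product}
  Let $F \subset \sigma(T)$. For each $i$ with $a_i \in F$, let $g_i$ be holomorphic near $\sigma(T)$ with $g_i(a_i) = 0$.
  Then the range of $\prod_{a_i \in F} g_i(T)$ is contained in $\bigoplus_{w \in \sigma(T) \setminus F} \cH(w)$.
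\end{lem}

\begin{proof}
  If $w \in F$, then $\dim \cH(w)$ of the factors are strictly upper triangular on $\cH(w)$ in a common basis.
  So the product vanishes on $\cH(w)$. The other generalized eigenspaces are invariant.
\end{proof}

\subsection{Accretive matrices}

An operator $Y$ is \emph{accretive} if $\Re Y \ge 0$.
In this case, $(I-Y)(I+Y)^{-1}$ is a contraction, and $Y^{-1}$ is accretive if it exists.
We also use that $(cI-X)(I - \overline{c} X)^{-1}$ is a contraction whenever $X$ is a contraction and $|c| < 1$.

The next lemma is a crude version of a resolvent estimate of Davies and Simon \cite{DS06}, and the proof uses their idea.

\begin{lem}
  \label{lem:accretive}
  Let $Y$ be an accretive operator on a space of dimension at most $n$, with spectral radius $r$.
  Then $\|Y\| \le \sqrt{2} \, n r$.
\end{lem}

\begin{proof}
  Write $Y$ as an upper triangular matrix. For $i < j$, the $(i,j)$ entry of the positive matrix $\Re Y$ is $Y_{ij}/2$,
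  hence $|Y_{ij}|^2 \le 4 \Re Y_{ii} \Re Y_{jj} \le 4 r^2$.
  So the square of the Hilbert--Schmidt norm of $Y$ is at most $n r^2 + 2 n(n-1) r^2 \le 2 n^2 r^2$.
\end{proof}

\subsection{The Cauchy--Leray formula}

We need the reproducing formula for convex domains, together with a bound that does not involve the smoothness of the boundary.

\begin{lem}
  \label{lem:Leray}
  Let $D \subset \bC^d$ be a convex domain with smooth boundary that is contained in a Euclidean ball of radius $R$,
  and let $\nu$ be its outer unit normal. There is a positive measure $\mu$ on $\partial D$ of mass at most $(2R)^d$ such that
  \[
    p(z) = \int_{\partial D} \frac{p(\zeta)}{\langle \zeta - z, \nu(\zeta) \rangle^d} \, d \mu(\zeta) \qquad (z \in D)
  \]
  for every polynomial $p$.
\end{lem}

\begin{proof}
  The Cauchy--Leray formula (see \cite[Chapter IV, \S 3]{Range86}) states that if $\varrho$ is a defining function of $D$, then
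  \[
    p(z) = \frac{1}{(2 \pi i)^d} \int_{\partial D} p(\zeta) \,
    \frac{\partial \varrho \wedge (\overline{\partial} \partial \varrho)^{d-1}}
    {\big( \sum_j \partial_j \varrho(\zeta) (\zeta_j - z_j) \big)^d}.
  \]
  Choose $\varrho$ with $|\nabla \varrho| = 1$ on $\partial D$. The sum in the denominator is then $\frac12 \langle \zeta - z, \nu \rangle$,
  and the numerator restricts on $\partial D$ to a universal multiple of the Levi determinant times surface measure $dS$.
  Fixing the multiple by comparison with the unit sphere, we obtain the asserted formula with
  $d \mu = \omega^{-1} \Lambda \, dS$.
  Here $\omega$ is the area of the unit sphere, and $\Lambda$ is the determinant of the Hermitian form
  $v \mapsto \frac12 (\mathrm{II}(v,v) + \mathrm{II}(iv,iv))$ on the complex tangent space,
  where $\mathrm{II}$ is the second fundamental form.

  Let $\kappa_1,\ldots,\kappa_{2d-1} \ge 0$ be the principal curvatures, with unit principal directions $\tau_j$.
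  The Hermitian form equals $\frac12 \sum_j \kappa_j |\langle v,\tau_j \rangle|^2$.
  By the Cauchy--Binet formula and Hadamard's inequality,
  \[
    0 \le \Lambda \le 2^{-(d-1)} s_{d-1}(\kappa_1,\ldots,\kappa_{2d-1}),
  \]
  where $s_{d-1}$ is the elementary symmetric polynomial of degree $d-1$.
  The integral of $s_{d-1}(\kappa)$ over $\partial D$ is a fixed multiple of a quermassintegral of $D$,
  and so it is monotone under inclusion of convex bodies \cite[Chapter 5]{Schneider14}.
  Comparison with the ball of radius $R$ gives
  \[
    \mu(\partial D) \le 2^{-(d-1)} \binom{2d-1}{d-1} R^d \le (2R)^d. \qedhere
  \]
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\subsection{Brief outline}

One round of the Schur algorithm in \cite{Hartz23} consists of three moves.
An automorphism of the domain sends one node to the origin.
An automorphism of the range makes the function vanish there.
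Finally, a factorization leaves a problem with one node fewer.
In \cite{HRS22}, the nodes are the joint eigenvalues and the function is the given polynomial.

A general convex set has no automorphisms, so we modify this scheme in two ways.
In place of one automorphism centered at an eigenvalue $a$, we use the Cayley transforms of all half-spaces containing the set,
each normalized to vanish at $a$.
Moreover, we do not run the algorithm on the polynomial.
We run it on Blaschke products built from these Cayley transforms, which vanish at the eigenvalues that are far from $a$.
Each round removes one eigenvalue and loses only a factor $1 + O(1/n)$.
The outcome is a bounded decomposition of the identity into $n$ operators,
each of which maps into a spectral subspace whose eigenvalues are close to a single point.

On such a subspace, there is a norm on $\bC^d$ in which the spectrum is not too close to the boundary
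and the numerical range is not too large, both up to powers of $n$.
There the Cauchy--Leray formula can be estimated by taking norms inside the integral.

\subsection{Reductions}

\begin{lem}
  \label{lem:reduction}
  Theorem \ref{thm:main} follows from the next statement.
  If $n \ge 2$ and $d \le n$, if $T$ is a commuting $d$-tuple on a space of dimension at most $n$, and if
  $\Omega$ is a compact convex set whose interior contains $W(T)$, then
  \begin{equation}
    \label{eqn:goal}
    \|p(T)\| \le (2n)^{9d} \|p\|_\Omega
  \end{equation}
  for all scalar polynomials $p$.
\end{lem}

\begin{proof}
  The case $n=1$ of the theorem is trivial, so let $n \ge 2$.
  Letting $\Omega$ shrink to $\Omega(T)$, we obtain \eqref{eqn:goal} with $\Omega = \Omega(T)$ whenever $d \le n$.

  Now let $d$ be arbitrary, let $m = \min(d,n)$ and fix a unit vector $x$.
  Let $S$ be the restriction of $T$ to the invariant subspace generated by $x$.
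  An element of the algebra generated by $S$ is determined by its value at $x$, so this algebra has dimension at most $n$.
  After reordering, every $S_i$ is therefore a linear combination of the entries of $S' = (S_1,\ldots,S_m)$.
  Thus $S = \alpha(S')$ for a linear map $\alpha: \bC^m \to \bC^d$, and $\alpha(\Omega(S')) = \Omega(S) \subset \Omega(T)$.
  Hence
  \[
    \|p(T) x\| \le \|(p \circ \alpha)(S')\| \le (2n)^{9m} \|p\|_{\Omega(T)}.
  \]
  Finally, the completely bounded norm of a linear map from an operator space into the $n \times n$ matrices is at most $n$ times its norm
  \cite[Corollary 2.2.4]{ER00}, and $n (2n)^{9m} \le (2n)^{10m}$.
\end{proof}

For the rest of this section, we assume that $n \ge 2$ and $\dim \cH \le n$, and we set
\[
  \rho = 1 - n^{-2}.
\]

\subsection{Cayley transforms on the domain}

Let $\Omega \subset \bC^d$ be a compact convex set whose interior contains $W(T)$, and let $a \in \sigma(T)$.
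Let $\cL_a$ be the set of complex affine functions $\ell$ with $\ell(a) = 1$ and $\Re \ell \ge 0$ on $\Omega$.
Since $a$ is an interior point, the Hahn--Banach theorem shows that
\begin{equation}
  \label{eqn:separation}
  \Omega = \{ z : \Re \ell(z) \ge 0 \text{ for all } \ell \in \cL_a \}.
\end{equation}
Since $\Omega$ is also bounded,
\[
  \|v\|_a = \sup_{\ell \in \cL_a} |\ell(a+v) - 1|
\]
defines a norm on the complex vector space $\bC^d$. For $\ell \in \cL_a$, let
\[
  u_\ell = \frac{1 - \ell}{1 + \ell}.
\]

\begin{lem}
  \label{lem:domain}
  In this setting, the following assertions hold.
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item If $\ell \in \cL_a$, then $u_\ell(a) = 0$, $|u_\ell| < 1$ on $\sigma(T)$ and $\|u_\ell(T)\| \le 1$.
    \item Let $S$ be the restriction of $T$ to a non-zero invariant subspace. Suppose that $|u_\ell(w)| \le \rho$
      for all $\ell \in \cL_a$ and $w \in \sigma(S)$. Then the ball $B = \{v : \|v\|_a \le 1/(2n^2)\}$ satisfies
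      \[
        \sigma(S) + B \subset \Omega \quad \text{and} \quad W(S) \subset a + 6 n^5 B.
      \]
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) The function $\ell$ is either equal to $1$ or an open map, so $\Re \ell > 0$ on the interior of $\Omega$.
  Moreover, $\ell(T)$ is accretive because its numerical range is $\ell(W(T))$.

  (b) Let $\ell \in \cL_a$ and $w \in \sigma(S)$. From $\ell = (1 - u_\ell)/(1 + u_\ell)$, we get
  \[
    \Re \ell(w) \ge \frac{1-\rho}{1+\rho} \ge \frac{1}{2n^2}
    \quad \text{and} \quad
    |\ell(w)| \le \frac{1+\rho}{1-\rho} \le 2 n^2.
  \]
  If $v \in B$, then $|\ell(w+v) - \ell(w)| \le 1/(2n^2)$, so $\Re \ell(w+v) \ge 0$.
  By \eqref{eqn:separation}, this proves the first inclusion.
  Lemma \ref{lem:accretive} gives $\|\ell(S)\| \le 2 \sqrt{2} \, n^3$.
  Hence $|\ell(z) - 1| \le 1 + 2 \sqrt{2} \, n^3 \le 3 n^3$ for all $z \in W(S)$.
  Thus $\|z - a\|_a \le 3 n^3$, which is the second inclusion.
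\end{proof}

\subsection{Automorphisms on the range and the Schur algorithm}

The next result is the central step. We state it for general families of functions because we will use it again on the ball.
The use of Blaschke products to separate scales in finite dimensional problems is familiar from the disc; see for instance \cite{Bourgain86}.

\begin{prop}
  \label{prop:Schur}
  For each $a \in \sigma(T)$, let $\cU_a$ be a family of functions holomorphic near $\sigma(T)$ such that every $u \in \cU_a$ satisfies
  \[
    u(a) = 0, \qquad |u| < 1 \text{ on } \sigma(T), \qquad \|u(T)\| \le 1.
  \]
  Let $\cH_a$ be the sum of the spaces $\cH(w)$ over those $w \in \sigma(T)$ for which $|u(w)| \le \rho$ for all $u \in \cU_a$.
  Then every operator $X$ on $\cH$ satisfies
  \[
    \|X\| \le 6 n \max_{a \in \sigma(T)} \big\| X \big|_{\cH_a} \big\|.
  \]
\end{prop}

\begin{proof}
  Say that $w \in \sigma(T)$ is \emph{far from} $a$ if $|u(w)| > \rho$ for some $u \in \cU_a$.
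  No eigenvalue is far from itself.
  We may assume that for each $a$, some eigenvalue is far from $a$, as otherwise $\cH_a = \cH$.
  Let $a_1,\ldots,a_N$ be the joint eigenvalues with multiplicity, and fix $j$.

  For each $i$ such that $a_i$ is far from $a_j$, choose $u_i \in \cU_{a_j}$ so that $c_i = u_i(a_i)$ satisfies $\rho < |c_i| < 1$.
  Taking the product over these $i$, define
  \[
    b_j = \prod_i \frac{c_i - u_i}{1 - \overline{c_i} u_i}.
  \]
  Then $\|b_j(T)\| \le 1$. The $i$-th factor vanishes at $a_i$, so $b_j(T)$ maps into $\cH_{a_j}$ by Lemma \ref{lem:product}.
  There are at least one and at most $n-1$ factors, so $\gamma_j = b_j(a_j) = \prod_i c_i$ satisfies
  \[
    \rho^{n-1} \le |\gamma_j| < 1.
  \]

  Next, we apply an automorphism of the disc to the range of $b_j$ in order to create a zero at $a_j$. Let
  \[
    g_j = \frac{1}{\gamma_j} \cdot \frac{\gamma_j - b_j}{1 - \overline{\gamma_j} b_j}.
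  \]
  Then $g_j(a_j) = 0$ and $\|g_j(T)\| \le \rho^{-(n-1)}$. The factor $1/\gamma_j$ was chosen so that
  \[
    1 - g_j = b_j \cdot \frac{1 - |\gamma_j|^2}{\gamma_j (1 - \overline{\gamma_j} b_j)}.
  \]
  Consequently, $I - g_j(T)$ maps into $\cH_{a_j}$.

  We now remove the eigenvalues one at a time. Let
  \[
    E_j = (I - g_j(T)) \, g_{j-1}(T) \cdots g_1(T) \qquad (1 \le j \le N).
  \]
  By induction, $I = E_1 + \cdots + E_j + g_j(T) \cdots g_1(T)$ for all $j$.
  For $j = N$, the last term is zero by Lemma \ref{lem:product} with $F = \sigma(T)$.
  Hence $I = \sum_j E_j$. Each $E_j$ maps into $\cH_{a_j}$, and
  \[
    \|E_j\| \le 2 \rho^{-n(n-1)} \le 2 (1 - n^{-2})^{-(n^2 - 1)} \le 2 e < 6.
  \]
  The result follows from $X = \sum_j X E_j$.
\end{proof}

\subsection{Tuples whose spectrum stays away from the boundary}

\begin{prop}
  \label{prop:local}
  Let $S$ be a commuting $d$-tuple on a space of dimension at most $n$.
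  Let $L \subset \bC^d$ be a compact convex set containing $W(S)$, and let $B$ be the closed unit ball of a norm on the complex vector space $\bC^d$.
  Suppose that
  \[
    \sigma(S) + B \subset L \subset a + R B
  \]
  for some $a \in \bC^d$ and $R > 0$. Then $\|p(S)\| \le (3 \sqrt{d} \, n R)^d \|p\|_L$ for all polynomials $p$.
\end{prop}

\begin{proof}
  The statement is invariant under complex affine changes of coordinates.
  By John's theorem, we may assume that $a = 0$ and $\overline{\bB_d} \subset B \subset \sqrt{d} \, \overline{\bB_d}$.
  Given $\varepsilon > 0$, choose a convex domain $D$ with smooth boundary that contains $L$ and lies in the $\varepsilon$-neighborhood of $L$.
  Then $D$ is contained in the ball of radius $\sqrt{d} R + \varepsilon$ about the origin.

  For $\zeta \in \partial D$, let $\ell_\zeta(z) = \langle \zeta - z, \nu(\zeta) \rangle$.
  By convexity, $\Re \ell_\zeta \ge 0$ on $D$, so $\ell_\zeta(S)$ is accretive.
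  If $w \in \sigma(S)$, then $w + \nu(\zeta) \in L$, hence
  \[
    \Re \ell_\zeta(w) = 1 + \Re \ell_\zeta(w + \nu(\zeta)) \ge 1.
  \]
  Thus $\ell_\zeta(S)^{-1}$ exists, is accretive and has spectral radius at most $1$.
  Lemma \ref{lem:accretive} shows that $\|\ell_\zeta(S)^{-1}\| \le \sqrt{2} \, n$.

  The formula in Lemma \ref{lem:Leray} may be differentiated under the integral sign at the points of $\sigma(S) \subset D$. Therefore,
  \[
    p(S) = \int_{\partial D} p(\zeta) \, \ell_\zeta(S)^{-d} \, d \mu(\zeta),
  \]
  and so $\|p(S)\| \le \big( 2 \sqrt{2} \, n (\sqrt{d} R + \varepsilon) \big)^d \|p\|_{\overline{D}}$.
  Now let $\varepsilon \to 0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $T$, $\Omega$ and $d \le n$ be as in Lemma \ref{lem:reduction}, and let $p$ be a scalar polynomial.
  By Lemma \ref{lem:domain} (a), Proposition \ref{prop:Schur} applies to the families $\cU_a = \{u_\ell : \ell \in \cL_a\}$.
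  So there exists $a \in \sigma(T)$ such that the restriction $S$ of $T$ to $\cH_a$ satisfies
  \[
    \|p(T)\| \le 6 n \|p(S)\|.
  \]
  By the definition of $\cH_a$, the tuple $S$ satisfies the hypothesis of Lemma \ref{lem:domain} (b).
  Let $B$ be the ball defined there, and let $L$ be the convex hull of $W(S) \cup (\sigma(S) + B)$.
  Then $L \subset \Omega$, and since $\sigma(S) \subset W(S)$, we also have $L \subset a + 7 n^5 B$.
  Proposition \ref{prop:local} with $R = 7 n^5$ yields
  \[
    \|p(T)\| \le 6 n \, (21 \sqrt{d} \, n^6)^d \|p\|_\Omega.
  \]
  As $6n \le (2n)^2$ and $21 \sqrt{d} \, n^6 \le (2n)^7$, this proves \eqref{eqn:goal}.
\end{proof}

\section{Row contractions}
\label{sec:row}

In this section, we prove the upper bound in Theorem \ref{thm:ball}.
We write $\|f\|_\infty$ for the supremum norm on $\bB_d$.

\subsection{Homogeneous polynomials}

The Drury--Arveson space $H^2_d$ has the monomials as an orthogonal basis, with $\|z^\alpha\|^2 = \alpha!/|\alpha|!$.
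The following estimate is standard.

\begin{lem}
  \label{lem:homogeneous}
  If $T$ is a commuting row contraction of $d$ operators and $f$ is a homogeneous polynomial of degree $k$, then
  \[
    \|f(T)\| \le \|f\|_{H^2_d} \le (k+1)^{d/2} \|f\|_\infty.
  \]
\end{lem}

\begin{proof}
  Iterating $\sum_i T_i T_i^* \le I$ shows that the operators $(k!/\alpha!)^{1/2} T^\alpha$, $|\alpha| = k$, form a row contraction.
  The coefficients of $f(T)$ with respect to this row have $\ell^2$-norm $\|f\|_{H^2_d}$, which gives the first inequality.
  By \cite[Propositions 1.4.8 and 1.4.9]{Rudin80}, $\|f\|_{H^2_d}^2$ is $\binom{k+d-1}{k}$ times the mean of $|f|^2$ over the unit sphere.
  This gives the second one.
\end{proof}

For homogeneous polynomials, the factorization step of the Schur algorithm can remove $q$ dimensions at once.
The price is a remainder that depends on $q$ variables.
This trade-off is borrowed from Shpilka's bound for Waring rank in terms of border Waring rank \cite{Shpilka25}.
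In our setting, it also respects norms, because orthogonal projections preserve the ball.

\begin{prop}
  \label{prop:block}
  Let $n,q,m \ge 1$ and $j \ge 0$ be integers. Let $T$ be a commuting row contraction on a space $\cH$ with $\dim \cH \le \min(n, jq)$,
  and let $f$ be a homogeneous polynomial of degree at most $m$. Then
  \[
    \|f(T)\| \le (m+1)^{q/2} (4 n m)^j \|f\|_\infty.
  \]
\end{prop}

\begin{proof}
  We use induction on $j$; for $j = 0$ there is nothing to show.
  Let $j \ge 1$. We may assume that $f$ has degree $k \ge 1$ and that $\|f\|_\infty = 1$. Fix a unit vector $x \in \cH$.
  By triangularization, $T$ has an invariant subspace $\cM$ of dimension $\max(\dim \cH - q,0) \le (j-1) q$.

  Consider the linear map $\bC^d \to \cH$, $c \mapsto \sum_i c_i T_i x$.
  The preimage of $\cM$ has codimension $s \le q$, and it contains the kernel, which has codimension at most $n$.
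  A unitary change of coordinates in $\bC^d$ preserves row contractions, homogeneity and supremum norms. So we may assume that
  \[
    T_i x \in \cM \ \text{ for } i > s \quad \text{and} \quad T_i x = 0 \ \text{ for } i > n.
  \]
  Writing $z = (z',z'')$ with $z' \in \bC^s$, we have
  \[
    f(z) = f(z',0) + \sum_{i > s} z_i h_i(z), \qquad h_i(z) = \int_0^1 (\partial_i f)(z', t z'') \, dt.
  \]
  Each $h_i$ is homogeneous of degree $k-1$.
  Since $|f| \le (1+1/k)^k \le e$ on the ball of radius $1 + 1/k$, Cauchy's estimate gives
  $\|h_i\|_\infty \le \|\partial_i f\|_\infty \le e k$. Now,
  \[
    f(T) x = f(T_1,\ldots,T_s,0) x + \sum_{s < i \le \min(d,n)} h_i \big(T \big|_{\cM} \big) T_i x.
  \]
  The first term has norm at most $(m+1)^{q/2}$ by Lemma \ref{lem:homogeneous}.
  The restriction of $T$ to $\cM$ is a row contraction, so the inductive hypothesis applies to the other terms. Thus,
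  \[
    \|f(T) x\| \le (m+1)^{q/2} \big( 1 + e n m (4nm)^{j-1} \big) \le (m+1)^{q/2} (4nm)^j. \qedhere
  \]
\end{proof}

\subsection{General polynomials}

Proposition \ref{prop:block} is only useful if the degree is not too large.
Proposition \ref{prop:Schur} allows us to reduce to degree $O(n^4)$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:ball}]
  Since $C_1 = 1$, let $n \ge 2$.
  Let $T$ be a commuting row contraction on a space of dimension at most $n$, and let $p$ be a polynomial with $\|p\|_\infty \le 1$.
  Replacing $T$ by $tT$ with $t < 1$, we may assume that $\sigma(T) \subset \bB_d$.

  For $a \in \sigma(T)$, let $\theta_a$ be the involutive automorphism of $\bB_d$ with $\theta_a(a) = 0$ \cite[Section 2.2]{Rudin80}.
  Automorphisms of the ball map commuting row contractions to row contractions \cite[Section 3]{Hartz23}.
  So Proposition \ref{prop:Schur} applies to the families
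  $\cU_a = \{ \langle \theta_a(\cdot), \zeta \rangle : \zeta \in \partial \bB_d \}$.
  We obtain $a \in \sigma(T)$ such that, with $S = \theta_a(T)|_{\cH_a}$ and $f = p \circ \theta_a$,
  \begin{equation}
    \label{eqn:localized}
    \|p(T)\| \le 6 n \|f(S)\|.
  \end{equation}
  Here $S$ is a commuting row contraction whose joint eigenvalues have Euclidean norm at most $\rho = 1 - n^{-2}$.
  Let $f = \sum_k f_k$ be the homogeneous expansion of $f$. Then $\|f_k\|_\infty \le 1$ and $f(S) = \sum_k f_k(S)$.
  Set $m = 26 n^4$.

  We first show that the terms with $k > m$ are negligible.
  Write $S$ in upper triangular form as $S = \sum_{r \ge 0} S^{(r)}$, where $S^{(r)}$ is the tuple of $r$-th superdiagonals.
  The row norm of $S^{(0)}$ is at most $\rho$.
  Each $S^{(r)}$ is a Fourier coefficient of $t \mapsto U_t^* S U_t$, where $U_t = \operatorname{diag}(e^{it}, e^{2it}, \ldots)$,
  and so has row norm at most $1$.
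  Let $\eta = (2n)^{-2}$ and $\Delta = \operatorname{diag}(\eta, \eta^2, \ldots)$.
  Then $\Delta^{-1} S \Delta = \sum_r \eta^r S^{(r)}$ has row norm at most
  \[
    \lambda = \rho + 2 \eta = 1 - \frac{1}{2 n^2},
  \]
  and $\|\Delta\| \|\Delta^{-1}\| \le (2n)^{2n}$.
  Theorem \ref{thm:main}, applied to the row contraction $\lambda^{-1} \Delta^{-1} S \Delta$, gives
  $\|f_k(S)\| \le (2n)^{12 n} \lambda^k$. Since $12 n + 2 \le 13 n$ and $\log(2n) \le n$,
  \[
    \sum_{k > m} \|f_k(S)\| \le (2n)^{12 n} \cdot 2 n^2 \lambda^m \le (2n)^{12n+2} e^{-13 n^2} \le 1.
  \]

  For $k \le m$, we apply Proposition \ref{prop:block} with $q = j = \lceil \sqrt{n} \, \rceil$.
  As $4 n m (m+1)^{1/2} \le 624 n^7 \le (2n)^9$, we get $\|f_k(S)\| \le (2n)^{9q}$.
  Together with \eqref{eqn:localized}, these estimates yield
  \[
    \|p(T)\| \le 6 n (m+2) (2n)^{9q} \le (2n)^{9q + 7} \le (2n)^{25 \sqrt{n}}. \qedhere
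  \]
\end{proof}

\section{Counterexamples and questions}
\label{sec:examples}

Both examples below come from polynomials with few linearly independent partial derivatives.

\begin{lem}
  \label{lem:model}
  Let $f$ be a homogeneous polynomial with $\|f\|_{H^2_d} = 1$.
  Suppose that $f$ and its partial derivatives of all orders span a space $\cH$ of dimension at most $n$.
  Then there is a commuting row contraction $T$ on $\cH$ with $\|f(T)\| \ge 1$.
\end{lem}

\begin{proof}
  The multiplication operators $M_{z_i}$ on $H^2_d$ form a commuting row contraction \cite{Drury78}.
  On homogeneous polynomials of degree $k \ge 1$, the adjoint $M_{z_i}^*$ acts as $k^{-1} \partial_i$, and it annihilates the constants.
  So $\cH \subset H^2_d$ is invariant under all $M_{z_i}^*$.
  The compression $T$ of $(M_{z_1},\ldots,M_{z_d})$ to $\cH$ is therefore a commuting row contraction,
  and $f(T)$ is the compression of $M_f$. Since $1$ and $f$ belong to $\cH$, we have $f(T) 1 = f$.
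\end{proof}

\subsection{Failure of a polynomial bound in many variables}

The determinant is a standard example in the partial derivative method of algebraic complexity; see \cite{NW97}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:ball}]
  Let $d = k^2$, identify $\bC^d$ with the $k \times k$ matrices, and let $f = \det$.
  This is a signed sum of $k!$ square-free monomials of degree $k$, so $\|f\|_{H^2_d} = 1$.
  The partial derivatives of $f$ lie in the span of the minors of all sizes $0,\ldots,k$.
  There are $\sum_j \binom{k}{j}^2 \le 4^k$ of these.
  On the other hand, the inequality of arithmetic and geometric means, applied to the squares of the singular values,
  shows that $\|f\|_\infty \le k^{-k/2}$.
  By Lemma \ref{lem:model}, $C_n \ge k^{k/2}$ for $n \ge 4^k$.
  The last assertion of the theorem follows by taking $k = \lfloor \log_4 n \rfloor$.
\end{proof}

\subsection{Failure of the reduction to finite sets of points}

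The proof of the column-row property in \cite{Hartz23} begins by restricting $H^2_d$ to a finite subset of the ball.
The $n$-point multiplier norm of a polynomial $f$ is the supremum of the multiplier norms of $f$ on the restrictions of $H^2_d$ to sets of $n$ points.
By \cite[Proposition 3.1]{HRS22}, it equals the supremum of $\|f(T)\|$ over all \emph{diagonalizable} commuting $n \times n$ row contractions.
It is asked in \cite[Section 3]{HRS22} whether the word ``diagonalizable'' can be dropped.

The answer is negative, which is one reason why we worked with generalized eigenspaces throughout.
The example rests on the known fact that a generic cubic form has far fewer independent derivatives than the number of cubes
needed to approximate it; compare \cite{BR13}.

\begin{prop}
  Let $d \ge 11$ and $n = 2d+2$. There exist a cubic form $f$ in $d$ variables and $\kappa < 1$ such that
  $\|f(T)\| \le \kappa$ for every diagonalizable commuting $n \times n$ row contraction $T$,
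  but $\|f(T)\| \ge 1$ for some commuting $n \times n$ row contraction $T$.
\end{prop}

\begin{proof}
  Equip the cubic forms with the inner product of $H^2_d$, so that the reproducing kernel at $w$ is $\langle z,w \rangle^3$.
  Let $\Sigma$ be the closure of the set of forms $\sum_{j=1}^n \langle z,w_j \rangle^3$ with $w_j \in \bC^d$.
  It is invariant under multiplication by scalars, and it lies in an algebraic variety of dimension at most $nd$.
  For $d \ge 11$, we have $n d < \binom{d+2}{3}$, so there is a cubic form $f \notin \Sigma$ of norm $1$.
  By compactness and the case of equality in the Cauchy--Schwarz inequality,
  \[
    \kappa = \sup \{ |\langle f,y \rangle| : y \in \Sigma, \ \|y\| \le 1 \} < 1.
  \]

  Let $T$ be a diagonalizable commuting $n \times n$ row contraction and let $x,x'$ be unit vectors.
  The functional $h \mapsto \langle h(T) x, x' \rangle$ on cubic forms has norm at most $1$ by Lemma \ref{lem:homogeneous}.
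  It is a linear combination of the evaluations at the $n$ joint eigenvalues, so it is represented by an element of $\Sigma$.
  Hence $\|f(T)\| \le \kappa$.

  On the other hand, $f$ and its derivatives lie in the span of $f$, its $d$ first derivatives, the $d$ coordinate functions and $1$.
  Lemma \ref{lem:model} gives a commuting row contraction $T$ of size at most $n$ with $\|f(T)\| \ge 1$.
  Adding a zero summand, we may assume that its size is $n$.
\end{proof}

\subsection{Questions}

A considerable gap remains in Theorem \ref{thm:ball}.

\begin{quest}
  Is $\log C_n$ bounded by a power of $\log n$?
\end{quest}

The proof of Proposition \ref{prop:block} uses that every subspace is the range of a projection that preserves the ball.
General convex sets do not have this property, and for them we only know that
$C_n \le \sup_d K(d,n) \le (2n)^{10 n}$.

\begin{quest}
  Does $\sup_d K(d,n)$ grow subexponentially in $n$?
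\end{quest}

\end{document}
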